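\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Cas}{\mathrm{Cas}}

\title{Gelfand--Tsetlin systems on all compact Hermitian symmetric spaces and the quantization of their symplectic groupoids}
\author{Claude}
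\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We diagonalize the Nijenhuis tensor of the Bruhat--Poisson structure on every irreducible compact Hermitian symmetric space by a single formula, which includes the open cases EIII and EVII. The eigenvalues are real and fill the order polytope of the minuscule poset. Together with explicit angles they give action--angle coordinates on a dense open set. Although they are not smooth, we show that they lift to continuous cocycles on the symplectic groupoid. We determine all Bohr--Sommerfeld leaves of the resulting singular polarization. These form an \'etale groupoid whose $C^*$-algebra is isomorphic to that of the quantum flag manifold. This quantization programme had previously been completed only for projective spaces.
\end{abstract}

\section{Introduction}

Let $M=K/K_\phi$ be an irreducible compact Hermitian symmetric space of complex dimension $n$. Its Kirillov--Kostant--Souriau form $\omega$ and its Bruhat--Poisson structure $\pi$ are compatible \cite{KRR}, so $N=\pi\circ\omega$ is a Nijenhuis tensor. The papers \cite{BCQT,Bo,BQT,BQTV} pursue a programme for quantizing $(M,\pi)$ through its symplectic groupoid. It has three steps.
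\begin{enumerate}
\item Diagonalize $N$ and show that its eigenvalues form a completely integrable system.
\item Lift this system to the symplectic groupoid and find its groupoid of Bohr--Sommerfeld leaves.
\item Compare the convolution $C^*$-algebra of that groupoid with the quantum homogeneous space.
\end{enumerate}

\paragraph{Previous results.}
All three steps were done for $\C P^n$ by Bonechi, Ciccoli, Qiu and Tarlini \cite{BCQT}, who recovered a groupoid of Sheu \cite{Sh}. Step 1 was done for the classical series, case by case, by Bonechi, Qiu and Tarlini \cite{BQT}. They used Thimm chains of subalgebras, and for Grassmannians they found the Gelfand--Tsetlin system of \cite{GS}. Bonechi, Qiu, Tarlini and Viviani \cite{BQTV} proved that the representations needed for this method do not exist for $E_6$ and $E_7$. They found $2$ of the $16$ eigenvalues for EIII, and candidates for $3$ of the $27$ for EVII.

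To my knowledge Steps 2 and 3 were open already for $Gr(2,4)$. The obstacle is that the eigenvalues are not smooth. Bonechi \cite[\S3]{Bo} asks whether their lifts extend to continuous cocycles, what the groupoid of level sets is, and whether a Bohr--Sommerfeld groupoid can be defined.

Two related constructions do not involve $N$. Toric degenerations give integrable systems on all flag varieties \cite{HK}, defined by limits of flows rather than by formulas. Crystal bases give groupoid models of quantum flag manifolds at $q=0$ \cite{SY}.

This paper carries out all three steps for every $M$, without case analysis.

\subsection*{The construction}

Let $G$ be the simply connected complex simple group with compact form $K$. Write $a\mapsto a^*$ for the conjugate-linear anti-involution of $\g$ that equals $-1$ on $\mathfrak k$, and $\ii=\sqrt{-1}$. Fix a Cartan subalgebra $\mathfrak h$, Borel subgroups $B_\pm$, simple roots $\alpha_i$, fundamental weights $\varpi_i$ and Chevalley generators $e_i$, $f_i=e_i^*$. Let $w_0$ be the longest element of the Weyl group $W$. Identify $\mathfrak h$ with $\mathfrak h^*$ by the invariant form for which long roots have square length $2$. Put $\eps_i=2/(\alpha_i,\alpha_i)\in\{1,2\}$.

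Define $H\in\mathfrak h$ by $\alpha_i(H)=\delta_{i\phi}$, where $\alpha_\phi$ is the noncompact simple root. All roots take values in $\{0,\pm1\}$ on $H$. The root $\alpha_\phi$ is long, so $H=\varpi_\phi$. We realize $M$ as the orbit $\Ad_K H\subset\ii\mathfrak k$. The normalizations of $\omega$ and $\pi$ are fixed in \S2; our $N$ is half of the one in \cite{BQTV}.

Let $V_i$ be the fundamental representation with highest weight $\varpi_i$ and unit highest weight vector $v_i$. Hermitian products are linear in the second slot. An element $x\in M$ acts on $V_i$ with eigenvalues $\varpi_i(H)-k$, where
\[
0\le k\le d_i:=\varpi_i(H-w_0H).
\]
Let $\Pi_{i,k}(x)$ be the spectral projections, which are polynomials in $x$. Define
\begin{equation}\label{defA}
L_i(t,x)=\sum_{k=0}^{d_i}t^{d_i-k}(t-1)^k\,\Pi_{i,k}(x),
\qquad A_i(t,x)=\langle v_i,L_i(t,x)v_i\rangle .
\end{equation}
The polynomial $A_i$ is real and monic of degree $d_i$ in $t$.

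Let $P$ be the minuscule poset of $H$ (see \S2). It has $n$ elements. Each $p\in P$ is coloured by a Dynkin node $i(p)$, and the elements of colour $i$ form a chain with $d_i$ elements. Put $\eps_p=\eps_{i(p)}$. The order ideals $I\subset P$ index the Schubert cells $M_I$. The \emph{order polytope} is
\[
\cO=\{c\in[0,1]^P:\ c_p\ge c_{p'}\text{ whenever }p\le p'\}.
\]
For $c\in\cO$ the set $\supp c=\{p:c_p\neq0\}$ is an order ideal.

\begin{mainthm}\label{A}
For all $x\in M$,
\[
\det(t-N_x)=\prod_i A_i(t,x)^2 ,
\]
and all roots of each $A_i(\cdot,x)$ are real. If $p$ is the $k$-th smallest element of colour $i$, let $\lambda_p(x)$ be the $k$-th largest root of $A_i(\cdot,x)$. Then the continuous map $\lambda=(\lambda_p)_{p\in P}$ has image $\cO$, and $M_I=\{x:\supp\lambda(x)=I\}$.
\end{mainthm}

In Bourbaki's numbering the degrees $d_i$ are $(2,2,3,4,3,2)$ for EIII and $(2,3,4,6,5,4,3)$ for EVII.

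Let $\cO^\circ$ be the interior of $\cO$, let $U=\lambda^{-1}(\cO^\circ)$, and let $\T=\R/2\pi\Z$.

\begin{mainthm}\label{B}
The complement of $U$ has real codimension at least $2$. The angles
\[
\theta_p(x)=\arg\,\langle f_iv_i,\ L_i(\lambda_p(x),x)\,v_i\rangle,\qquad i=i(p),
\]
are well defined on $U$. The map $(\lambda,\theta):U\to\cO^\circ\times\T^P$ is a diffeomorphism, and
\[
\omega=\sum_p\eps_p\,d\lambda_p\wedge d\theta_p,\qquad
\pi=\sum_p\frac{\lambda_p}{\eps_p}\,\frac{\partial}{\partial\lambda_p}\wedge\frac{\partial}{\partial\theta_p}.
\]
Every fibre of $\lambda:M\to\cO$, singular or not, is connected and isotropic.
\end{mainthm}

Let $(\cG,\Omega)$ be the source-simply-connected symplectic groupoid of $(M,\pi)$, with source $l$ and target $r$. Define groupoid cocycles by
\[
h_p=\log\frac{\lambda_p\circ r}{\lambda_p\circ l}\ \text{ where }\lambda_p\circ l\ne0,
\qquad h_p=0\ \text{ elsewhere}.
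\]
The functions $\lambda_p\circ l$ and $h_p$ are the lifted Hamiltonians of \cite[\S3]{Bo}. Consider the groupoid
\[
\cL=\{(c,h)\in\cO\times\R^P:\ e^hc\in\cO,\ \ h_p=0\text{ if }c_p=0\},
\]
in which $(c,h)$ is an arrow from $c$ to $e^hc=(e^{h_p}c_p)_p$.

The manifold $\cG$ is simply connected and $\Omega$ has a primitive $\Theta$ (see \S7). Fix $\hbar>0$. Following \cite{BCQT}, a level set is \emph{Bohr--Sommerfeld} if the prequantum holonomy along it is trivial, that is, if all periods of $\Theta$ on it lie in $2\pi\hbar\Z$. The level sets are semialgebraic. We call such a set isotropic if all its strata are, and we compute periods on semialgebraic cycles.

\begin{mainthm}\label{C}
The cocycles $h_p$ are continuous on all of $\cG$. The map $\Phi=(\lambda\circ l,h)$ is a groupoid morphism of $\cG$ onto $\cL$. Its fibres are connected and isotropic, and generically Lagrangian tori. The Bohr--Sommerfeld fibres are exactly those over
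\[
\cR=\{(c,h)\in\cL:\ \eps_p\log c_p\in\hbar\Z\text{ and }\eps_ph_p\in\hbar\Z\text{ for all }p\in\supp c\}.
\]
On $\cR$ the quotient topology from $\cG$ equals the subspace topology from $\cO\times\R^P$. With this topology $\cR$ is an \'etale groupoid.
\end{mainthm}

\begin{mainthm}\label{D}
For every $\hbar>0$ and $q\in(0,1)$, the algebra $C^*(\cR)$ is isomorphic to the $C^*$-algebra $C(K_q/K_{\phi,q})$ of the quantum flag manifold.
\end{mainthm}

For the classical series, complete integrability and the image of the eigenvalues are due to \cite{BQT}. The uniform formulas for eigenvalues and angles are new, as are Theorems \ref{A} and \ref{B} for EIII and EVII. Theorems \ref{C} and \ref{D} are new for every $M$ other than $\C P^n$. They concern $\pi$ itself, not the other members of the pencil $\pi+t\omega^{-1}$. The isomorphism in Theorem \ref{D} comes from Elliott's classification and is not explicit.

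\paragraph{Method.}
Instead of a chain of subalgebras we use the curve $t\mapsto\exp\big(x\log\frac{t}{t-1}\big)$ in $G$. Up to scalar factors, the $A_i$ are its generalized principal minors. Taking the zeros of one minor, and the values of another minor at those zeros, is Sklyanin's separation of variables \cite{Sk}. We use it in the form developed for complex spaces of monopoles in \cite{FKMM,GKLO}. On the compact manifold $M$ the main point is reality and interlacing of the zeros, which we prove by a Sturm-type argument on the orbit $WH$ (\S4).

\section{Conventions and standard facts}

\paragraph{The two brackets.}
For $x\in M$, write $a=a_-+a_0+a_+$ for the decomposition of $a\in\g$ into eigenvectors of $\ad_x$ with eigenvalues $-1,0,1$. Then $T_xM\otimes\C=\{a:a_0=0\}$. Put $\ell_a(x)=(a,x)$ and $X_f=\{f,\cdot\}$. We normalize the Kirillov--Kostant--Souriau bracket by
\[
X_{\ell_a}(x)=-\ii[x,a].
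\]
A bracket with $\{\xi,\theta\}=1$ corresponds to the form $d\xi\wedge d\theta$. Up to sign, $\omega/2\pi$ is a K\"ahler form in the first Chern class of the line bundle of weight $\varpi_\phi$.

Let $R:\g\to\g$ be $\pm1$ on $\mathfrak n_\pm$ and $0$ on $\mathfrak h$. The bivector $\pi$ is the projection of the difference of the left and right translates of the standard $r$-matrix. So at $x=\Ad_kH$ the number $\pi(d\ell_a,d\ell_b)$ is a constant multiple of $\big((\Ad_kR\Ad_k^{-1}-R)[x,a],[x,b]\big)$. On $T_xM$ we have $\Ad_kR\Ad_k^{-1}=\ad_x$. We may therefore normalize $\pi$ so that
\begin{equation}\label{N}
\{f,f'\}_\pi=df'(NX_f),\qquad Nu=\tfrac12\big(u-[x,Ru]\big)\quad(u\in T_xM).
\end{equation}
Up to the factor $\frac12$ this is the formula $d_N\mu=d\mu-[Jd\mu,\mu]$ of \cite{BQT,BQTV}. The symplectic leaves of $\pi$ are the Schubert cells \cite{LW}. These are the $B_+$-orbits in $M=G/Q$, where $Q\supset B_+$ is the parabolic subgroup defined by $H$.

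\paragraph{The minuscule poset.}
The coweight $H$ is minuscule. In particular the elements of $WH$ are the shortest vectors in their coset modulo the coroot lattice. By Proctor and Stembridge \cite{Pr,Ste} there is a coloured poset $P$ with the following properties.
\begin{itemize}
\item[(P1)] The map $I\mapsto\nu_I=H-\sum_{p\in I}\alpha_{i(p)}^\vee$ is a bijection from the order ideals of $P$ onto $WH$. It takes inclusion to the Bruhat order. One has $\alpha_i(\nu_I)=1$ if and only if an element of colour $i$ can be added to $I$ to give an ideal.
\item[(P2)] Elements with equal or adjacent colours are comparable. If $p'$ covers $p$, then $i(p)\ne i(p')$.
\end{itemize}
Since $\nu_P=w_0H$, colour $i$ occurs $d_i$ times. The cell $M_I=B_+\cdot\nu_I$ is isomorphic to $\C^{|I|}$, and $\sum d_i=|P|=n$. We write $\omega_I$ for the symplectic form of $M_I$ as a leaf of $\pi$.

Let $\cO_I$ be the face of $\cO$ on which $c_p=0$ for $p\notin I$, and let $\cO_I^\circ$ be its relative interior. Put $k=|I|$, and let $e(I)$ be the number of linear extensions of $I$. Sorting the coordinates cuts $\cO_I$ into $e(I)$ simplices of volume $1/k!$. In Chevalley's formula for the hyperplane class, removing an element of colour $i$ from $I$ has coefficient $|(\nu_I,\alpha_i^\vee)|=\eps_i$. Hence $\overline{M_I}$ has degree $e(I)\prod_{p\in I}\eps_p$, and the Liouville volume of $\omega|_{M_I}$ is
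\begin{equation}\label{vol}
\operatorname{vol}(M_I)=(2\pi)^k\operatorname{vol}(\cO_I)\prod_{p\in I}\eps_p .
\end{equation}

\section{Identities for the minors}

We often omit $x$ from the notation. Complete $A_i$ to a $2\times2$ matrix by
\[
B_i=\langle v_i,L_if_iv_i\rangle,\qquad C_i=\langle f_iv_i,L_iv_i\rangle,\qquad D_i=\langle f_iv_i,L_if_iv_i\rangle .
\]
For real $t$ the operator $L_i(t)$ is Hermitian, so $B_i(t)=\overline{C_i(t)}$.

\begin{prop}
The following identities hold on $M$:
\begin{align}
A_iD_i-B_iC_i&=t^{-\alpha_i(w_0H)}(t-1)^{\alpha_i(H)}\prod_{j\ne i}A_j^{-\alpha_i(\alpha_j^\vee)},\label{det}\\
\{A_i(t),A_j(s)\}&=0,\label{AA}\\
(t-s)\{A_i(t),C_j(s)\}&=\ii\,\delta_{ij}\,\eps_i^{-1}\big(C_i(t)A_i(s)-A_i(t)C_i(s)\big),\label{AC}\\
NX_{A_i(t)}&=t\,X_{A_i(t)}-A_i(t)\,X_{\ell_{\varpi_i}}.\label{NA}
\end{align}
\end{prop}

\begin{proof}
The identities are polynomial in $s$ and $t$, so we may assume $s,t>1$. Put
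\[
g_t(x)=\exp\Big(x\log\frac t{t-1}\Big)\in G,\qquad
\tau^\Lambda=t^{-\Lambda(w_0H)}(t-1)^{\Lambda(H)},\qquad \Delta_i(g)=\langle v_i,gv_i\rangle .
\]
Comparing eigenvalues gives $L_i(t,x)=\tau^{\varpi_i}g_t(x)$ on $V_i$.

The vector $v_i\wedge f_iv_i\in\Lambda^2V_i$ is a unit highest weight vector of weight $2\varpi_i-\alpha_i=-\sum_{j\ne i}\alpha_i(\alpha_j^\vee)\varpi_j$. Its diagonal matrix coefficient is therefore $\prod_{j\neq i}\Delta_j^{-\alpha_i(\alpha_j^\vee)}$; this is an identity of Fomin and Zelevinsky \cite{FZ}. Evaluating at $g_t(x)$ and multiplying by $\tau^{2\varpi_i}$ gives \eqref{det}.

Let $\varphi$ be a holomorphic function on $G$ and put $\varphi_t=\varphi\circ g_t$. At $g=g_t(x)$ define $Y,Y'\in\g$ by
\[
(Y,a)=\tfrac{d}{dz}\big|_{0}\varphi(e^{za}g),\qquad (Y',a)=\tfrac{d}{dz}\big|_{0}\varphi(ge^{za}),
\]
and put $u=Y-Y'$. By equivariance of $g_t$ we have $d\varphi_t([a,x])=(u,a)$, so $X_{\varphi_t}=-\ii u$. Since $Y=\Ad_gY'$,
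\begin{equation}\label{Y}
Y_0=Y'_0,\qquad Y_+=tu_+,\quad Y'_+=(t-1)u_+,\qquad Y_-=(1-t)u_-,\quad Y'_-=-tu_- .
\end{equation}
Let $Z,Z'$ and $w=Z-Z'$ be the same data for a second function $\psi_s$. Since $u=[-\ad_xu,x]$, we get $\{\varphi_t,\psi_s\}=\ii\big((u_+,w_-)-(u_-,w_+)\big)$. Substituting \eqref{Y} shows that
\[
(t-s)\{\varphi_t,\psi_s\}=\ii\big((Y,Z)-(Y',Z')\big).
\]
Let $\Cas\in\g\otimes\g$ be the tensor dual to the invariant form. For matrix coefficients the last formula reads
\[
(t-s)\{\langle \zeta,L_i(t)v_i\rangle,\langle \zeta',L_j(s)v_j\rangle\}
=\ii\,\big\langle \zeta\otimes\zeta',\,[\Cas,L_i(t)\otimes L_j(s)]\,v_i\otimes v_j\big\rangle .
\]
The operator $\Cas$ is Hermitian, and
\begin{align*}
\Cas(v_i\otimes v_j)&=(\varpi_i,\varpi_j)\,v_i\otimes v_j,\\
\Cas(v_i\otimes f_jv_j)&=(\varpi_i,\varpi_j)\,v_i\otimes f_jv_j+\delta_{ij}\eps_i^{-1}(f_iv_i\otimes v_i-v_i\otimes f_iv_i).
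\end{align*}
This gives \eqref{AA} and \eqref{AC}.

Finally take $\varphi=\Delta_i$. Since $v_i$ is a highest weight vector, $Y\in\Delta_i(g)\varpi_i+\mathfrak n_-$ and $Y'\in\Delta_i(g)\varpi_i+\mathfrak n_+$. Hence $Ru=2\Delta_i(g)\varpi_i-(Y+Y')$. By \eqref{Y}, $[x,Y+Y']=(2t-1)u$. So \eqref{N} gives $Nu=tu-\Delta_i(g)[x,\varpi_i]$. Multiplying by $-\ii\tau^{\varpi_i}$ gives \eqref{NA}.
\end{proof}

\section{Reality and interlacing}

Call $x\in M$ \emph{generic} if $\prod_iA_i(t,x)$ is nonzero at $t=0$ and $t=1$, and all its roots in $(0,1)$ are simple.

\begin{lemma}\label{generic}
Generic points are dense in $M$.
\end{lemma}

\begin{proof}
The real analytic functions
\begin{equation}\label{ends}
A_i(1,x)=\|\Pi_{i,0}(x)v_i\|^2,\qquad A_i(0,x)=(-1)^{d_i}\|\Pi_{i,d_i}(x)v_i\|^2
\end{equation}
are nonzero at $H$ and at $w_0H$ respectively. So they vanish only on null sets.

Fix $t\in(0,1)$. Define a surjective submersion $\kappa:G\to M$ by $\kappa(g)=\Ad_{k^{-1}}H$, where $g=kb$ is the Iwasawa decomposition with $k\in K$ and $b\in B_+$. Then
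\[
S_i(g):=\langle gv_i,L_i(t,H)gv_i\rangle=\|gv_i\|^2A_i(t,\kappa(g)).
\]
Choose a complex logarithm of $t/(t-1)$ to define $g_t(H)$. Then $S_i(g)$ is a nonzero constant times $\Delta_i(g^*g_t(H)g)$.

\emph{Common roots.} The zero set of $\Delta_i$ is the irreducible divisor $\overline{B_-s_iB_+}$. So for $i\ne j$, the pairs $(g',g)$ such that $\Delta_i$ and $\Delta_j$ both vanish at $g'g_t(H)g$ form a subvariety of complex codimension $2$ in $G\times G$. The pairs $(g^*,g)$ form a real form of $G\times G$. Hence $\{S_i=S_j=0\}$ has real codimension at least $2$ in $G$, and $\{A_i(t)=A_j(t)=0\}$ has codimension at least $2$ in $M$. Now let $t$ vary. The points $x$ for which $A_i$ and $A_j$ have a common root in $(0,1)$ form a semialgebraic set of codimension at least $1$.

\emph{Multiple roots.} Let $\Sigma_i\subset(0,1)\times M$ be the set where $A_i=0$ and $A_j\ne0$ for all $j\neq i$. On $\Sigma_i$ we have $B_i\ne0$ by \eqref{det}. For $x=\Ad_{k^{-1}}H$ and $z\in\C$,
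\[
S_i(ke^{zf_i})=A_i+2\operatorname{Re}(zB_i)+|z|^2D_i .
\]
So the differential of $A_i$ along $M$ is nonzero on $\Sigma_i$, and $\Sigma_i$ is a smooth hypersurface. A point of $\Sigma_i$ with $\partial_tA_i=0$ is a critical point of the projection $\Sigma_i\to M$. By Sard's theorem these points project to a null set.
\end{proof}

\begin{prop}\label{sturm}
All roots of all $A_i(\cdot,x)$ are real, and $\lambda(M)\subset\cO$. Every generic point lies in $U$, so $U$ is dense.
\end{prop}

\begin{proof}
Let $x$ be generic. Let $t_1>\dots>t_m$ be the roots of $\prod_iA_i$ in $(0,1)$, and let $t_k$ be a root of $A_{i_k}$. Clearly $m\le n$. Define a walk in $WH$ by $\nu_0=H$ and $\nu_k=s_{i_k}\nu_{k-1}$. Below, $\equiv$ means congruence modulo twice the coroot lattice. We claim that
\begin{equation}\label{walk}
\nu_k=\nu_{k-1}\pm\alpha_{i_k}^\vee,\qquad\text{and hence}\qquad \nu_k\equiv H-\alpha_{i_1}^\vee-\dots-\alpha_{i_k}^\vee .
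\end{equation}

Assume this for smaller $k$. Put $i=i_k$, and let $m_j$ be the number of occurrences of $j$ among $i_1,\dots,i_{k-1}$. Since $A_j(1)>0$, the sign of $A_j(t_k)$ is $(-1)^{m_j}$ for $j\ne i$. At $t=t_k$ the left side of \eqref{det} is $-|C_i|^2$ and the right side is nonzero. So the right side is negative, which says that
\[
\alpha_i(H)-\sum_{j\ne i}m_j\,\alpha_i(\alpha_j^\vee)\quad\text{is odd}.
\]
Since $\alpha_i(\alpha_i^\vee)=2$, the induction hypothesis shows that $\alpha_i(\nu_{k-1})$ is odd. It lies in $\{0,\pm1\}$, so it is $\pm1$. This proves \eqref{walk}.

By \eqref{ends}, the number of roots of $A_j$ in $(0,1)$ has the parity of $d_j$. Hence $\nu_m\equiv H-\sum_j d_j\alpha_j^\vee=w_0H$. So the midpoint of $\nu_m$ and $w_0H$ lies in the coset of $H$ modulo the coroot lattice. It cannot be shorter than $H$, and therefore $\nu_m=w_0H$.

Each step of the walk changes $\sum_j\varpi_j(\nu)$ by $\pm1$. The total change is $-\sum_jd_j=-n$, and there are $m\le n$ steps. Therefore $m=n$, and every step is $\nu_k=\nu_{k-1}-\alpha_{i_k}^\vee$.

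In particular all $n$ roots lie in $(0,1)$. By (P1) the walk adds the elements of $P$ one at a time, in the order of a linear extension $p_1,\dots,p_n$ with $i(p_k)=i_k$. By the definition of $\lambda$ we have $\lambda_{p_k}(x)=t_k$. Thus $\lambda(x)\in\cO^\circ$. The statements for arbitrary $x$ follow from Lemma \ref{generic} and continuity of roots.
\end{proof}

\section{Action--angle coordinates}

Write $F_c=\lambda^{-1}(c)$, and let $1_I\in\cO$ be the indicator function of an ideal $I$.

\begin{lemma}\label{cells}
We have $F_{1_I}=\{\nu_I\}$ and $M_I=\{x:\supp\lambda(x)=I\}$.
\end{lemma}

\begin{proof}
Let $k_i$ be the number of elements of colour $i$ in $I$. Then $v_i$ is an eigenvector of $\nu_I$ with eigenvalue $\varpi_i(H)-k_i$. So $A_i(t,\nu_I)=t^{d_i-k_i}(t-1)^{k_i}$ and $\lambda(\nu_I)=1_I$. The coefficient of $t^{d_i-1}$ in \eqref{defA} gives
\begin{equation}\label{trace}
\sum_{i(p)=i}\lambda_p(x)=\varpi_i(H)-\ell_{\varpi_i}(x).
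\end{equation}
So if $\lambda(x)=1_I$, the orthogonal projection of $x$ to $\mathfrak h$ is $\nu_I$. Since $\|x\|=\|\nu_I\|$, we get $x=\nu_I$.

By \eqref{defA}, the number of nonzero roots of $A_i(\cdot,x)$ is the least $m$ such that $v_i$ lies in $V_i^{\le m}(x)=\bigoplus_{k\le m}\operatorname{im}\Pi_{i,k}(x)$. The subspace $V_i^{\le m}(H)$ is $Q$-stable, so $V_i^{\le m}(g\cdot x)=gV_i^{\le m}(x)$ for $g\in G$. The line $\C v_i$ is $B_+$-stable. Hence $\supp\lambda$ is constant on $B_+$-orbits, and on $M_I$ it equals $\supp\lambda(\nu_I)=I$.
\end{proof}

Put $U_I=\lambda^{-1}(\cO_I^\circ)\subset M_I$, so that $U_P=U$.

\begin{prop}\label{aa}
For every ideal $I$, the set $U_I$ is dense in $M_I$, and $(\lambda_p,\theta_p)_{p\in I}$ is a diffeomorphism $U_I\to\cO_I^\circ\times\T^I$. In these coordinates
\[
\omega|_{M_I}=\sum_{p\in I}\eps_p\,d\lambda_p\wedge d\theta_p,\qquad
\omega_I=\sum_{p\in I}\eps_p\,d\log\lambda_p\wedge d\theta_p .
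\]
\end{prop}

\begin{proof}
Let $p\in I$ have colour $i$. By (P2), at a point of $U_I$ the number $\lambda_p\in(0,1)$ is a simple root of $A_i$, and it is not a root of $A_j$ for any $j$ adjacent to $i$. By \eqref{det}, $y_p=C_i(\lambda_p)$ is nonzero. So $\lambda_p$ and $\theta_p=\arg y_p$ are smooth on a neighbourhood of $U_I$ in $M$.

\emph{Step 1: brackets on $U$.} We have $X_{\lambda_p}=-X_{A_i(t)}/A_i'(t)$ at $t=\lambda_p$, where the prime is $\partial_t$. So \eqref{AA} and \eqref{NA} give
\[
\{\lambda_p,\lambda_{p'}\}=0,\qquad NX_{\lambda_p}=\lambda_pX_{\lambda_p}.
\]
From \eqref{AC} we get
\[
\{\lambda_p,C_j(s)\}=\ii\,\delta_{ij}\,\eps_p^{-1}y_p\,\frac{A_i(s)}{(s-\lambda_p)A_i'(\lambda_p)} .
\]
The last fraction is $1$ at $s=\lambda_p$ and $0$ at the other roots of $A_i$. Hence
\begin{equation}\label{can}
\{\eps_p\lambda_p,\theta_{p'}\}=\delta_{pp'},\qquad \{\eps_p\log\lambda_p,\theta_{p'}\}_\pi=\delta_{pp'} .
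\end{equation}

\emph{Step 2: bijectivity on $U$.} By Step 1, the Poisson matrix of the functions $\eps_p\lambda_p,\theta_p$ has determinant $1$. So $(\lambda,\theta):U\to\cO^\circ\times\T^P$ is a local diffeomorphism, and it pulls back $\prod_p\eps_p\,d\lambda_p\,d\theta_p$ to the Liouville measure. It is proper because $M$ is compact and $U=\lambda^{-1}(\cO^\circ)$. Since $U\neq\emptyset$, it is a finite covering of some degree $m\ge1$. By \eqref{vol}, $\operatorname{vol}(U)=m\operatorname{vol}(M)$. Hence $m=1$. In particular $\lambda(M)=\cO$.

\emph{Step 3: the angles commute.} Consider either of the two brackets. By \eqref{can} and the Jacobi identity, the bracket of $\theta_p$ and $\theta_{p'}$ is a function of $\lambda$ alone. Let $\sigma$ be the conjugate-linear automorphism of $\g$ that fixes all $e_i$ and $f_i$. It preserves $M$ and commutes with $R$, so by the formulas of \S2 it reverses the sign of both brackets. On $V_i$ it is implemented by an antiunitary map that fixes $v_i$ and $f_iv_i$. Hence $\lambda\circ\sigma=\lambda$ and $\theta\circ\sigma=-\theta$. So the bracket of $\theta_p$ and $\theta_{p'}$ equals its own negative, and vanishes. This proves the proposition for $I=P$. It also shows that $NX_{\theta_p}=\lambda_pX_{\theta_p}$.

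\emph{Step 4: general $I$.} Since $U$ is dense, the relations of Steps 1 and 3 with indices in $I$ hold on $U_I$. There the $2|I|$ vectors $X_{\lambda_p},X_{\theta_p}$, $p\in I$, are independent eigenvectors of $N$ with nonzero eigenvalues. So they form a basis of $\operatorname{im}N=TM_I$. This gives both formulas and shows that the map is a local diffeomorphism. It is proper, and $U_I\ne\emptyset$ because $\lambda(M)=\cO$. As in Step 2, \eqref{vol} shows that the degree is $1$ and that $U_I$ has full measure in $M_I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
On $U$ the vectors $X_{\lambda_p},X_{\theta_p}$ form an eigenbasis of $N$. So the determinant formula holds on $U$, and by density on $M$. The other statements were proved in Proposition \ref{sturm}, Lemma \ref{cells} and Step 2 above.
\end{proof}

\begin{rem}
This also settles two points raised in \cite{BQTV}.

First, that paper looks for a ring of global polynomials whose de Rham complex is stable under $d_N$. Write $A_i=\sum_k(-1)^ka_{i,k}t^{d_i-k}$ and put $a_{i,d_i+1}=0$. By Theorem \ref{A}, the $n$ polynomials $a_{i,k}$ with $1\le k\le d_i$ are algebraically independent on $M$. By \eqref{NA} and \eqref{trace},
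\[
N^*da_{i,k}=a_{i,k}\,da_{i,1}-da_{i,k+1}.
\]

Second, let $\gamma_1,\dots,\gamma_m$ be Harish-Chandra's strongly orthogonal noncompact roots. Every point of $M$ is $K_\phi$-conjugate to a point $x=\Ad\big(\exp\sum_j \ii b_j(e_{\gamma_j}+e_{-\gamma_j})\big)H$. Under the $m$ commuting copies of $\mathfrak{sl}_2$, the vector $v_\phi$ generates $(\C^2)^{\otimes m}$. Hence $A_\phi(t,x)=t^{d_\phi-m}\prod_j(t-\sin^2b_j)$. The function $A_\phi$ is $K_\phi$-invariant and $A_\phi(0,\cdot)\not\equiv0$, so $d_\phi=m$. Thus the eigenvalues of colour $\phi$ are the $\sin^2b_j$. This is the formula suggested in \cite[\S8]{BQTV}, which was open for EVII.
\end{rem}

\section{The singular fibres}

The map $\lambda$ and the functions $e^{\ii\theta_p}$ are semialgebraic. We use standard facts on semialgebraic sets \cite{BCR,OS}: they have compatible Whitney stratifications and $C^1$ triangulations, and semialgebraic surjections have semialgebraic sections. In particular, homology can be computed with semialgebraic chains, Stokes' formula holds for such chains, and compact semialgebraic subsets are deformation retracts of neighbourhoods.

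Fix an ideal $I$ and put $k=|I|$. Choose a primitive $\beta$ of $\omega_I$ on $M_I\cong\C^k$. Let $\Gamma$ be the closure of the graph of $(\lambda_p,\theta_p)_{p\in I}$ over $U_I$ in the manifold $M_I\times(0,\infty)^I\times\T^I$. The projection $\mathrm{pr}:\Gamma\to M_I$ is proper, and it is onto because $U_I$ is dense. On the ambient manifold consider the smooth form
\[
\eta=\beta-\sum_{p\in I}\eps_p\log\lambda_p\,d\theta_p .
\]

\begin{lemma}\label{iso}
The form $d\eta$ vanishes on every semialgebraic submanifold of $\Gamma$. If $\supp c=I$, then $F_c$ is connected and is isotropic for both $\omega_I$ and $\omega$.
\end{lemma}

\begin{proof}
By Proposition \ref{aa}, $d\eta$ vanishes on the graph. Take a Whitney stratification of $\Gamma$ compatible with the graph and with the given submanifold. By Whitney's condition (a), every tangent space of a stratum lies in a limit of tangent spaces of the graph. This proves the first claim.

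A semialgebraic section of $\mathrm{pr}$ over a stratum of $F_c$ is smooth on a dense open subset. On its image $\lambda$ is constant, so the section pulls $d\eta$ back to $\omega_I$. Hence $\omega_I$ vanishes on the stratum. The same argument applies to $\omega-\sum\eps_p\,d\lambda_p\wedge d\theta_p$ and shows that $\omega$ vanishes there.

Since $U$ is dense, $F_c$ is the decreasing intersection, as $\delta\to0$, of the closures of the sets $\{x\in U:|\lambda(x)-c|<\delta\}$. These sets are connected by Proposition \ref{aa}, and their closures are compact. So $F_c$ is connected.
\end{proof}

\begin{lemma}\label{codim}
The set $M_I\setminus U_I$ has real codimension at least $2$ in $M_I$.
\end{lemma}

\begin{proof}
By Lemma \ref{iso} the fibres of $\lambda$ in $M_I$ have dimension at most $k$. So the faces of $\cO_I$ of dimension at most $k-2$ contribute a set of dimension at most $2k-2$.

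Let $Z\subset M_I$ be the preimage of the relative interior of a facet. The facet is given by $f=0$, where $f=\lambda_p-\lambda_{p'}$ for a covering pair $p<p'$ in $I$, or $f=1-\lambda_p$ for a minimal $p$. By (P2), at points of $Z$ all eigenvalues indexed by $I$ are still simple roots of their polynomials. So $f$ is smooth on the connected open subset $U_I\cup Z$ of $M_I$.

Consider the Hamiltonian flow of $f$ for $\omega|_{M_I}$ on this open set. It preserves the compact fibres of $\lambda$, so it is complete. On the dense subset $U_I$ it is nontrivial and $4\pi$-periodic, so it is a nontrivial circle action. Since $f\ge0$ and $f|_Z=0$, we have $df=0$ along $Z$. Thus $Z$ lies in the fixed set of the action, which has codimension at least $2$.
\end{proof}

Proposition \ref{aa} and Lemmas \ref{iso} and \ref{codim} prove Theorem \ref{B}. We now compute the periods of every fibre.

\begin{prop}\label{periods}
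If $\supp c=I$, the periods of $\beta$ on $F_c$ form the group $2\pi\sum_{p\in I}\Z\,\eps_p\log c_p$.
\end{prop}

\begin{proof}
By Lemma \ref{iso} and Stokes' formula, periods of $\eta$ on $\Gamma$ and of $\beta$ on $F_c$ depend only on homology classes. Let $\gamma_p$ be a coordinate circle for $\theta_p$ in $U_I$, regarded also as a loop in the graph. The number $z_p=\oint_{\gamma_p}\eta$ does not depend on the choice of the circle.

Choose a neighbourhood $V'$ of $F_c$ in $M_I$ with a retraction onto $F_c$. Choose a neighbourhood $\Gamma'\subset\mathrm{pr}^{-1}(V')$ of $\Gamma_c=\mathrm{pr}^{-1}(F_c)$ in $\Gamma$ that deformation retracts onto $\Gamma_c$. By properness, for small $\delta$ the set $V=\{x\in M_I:|\lambda(x)-c|<\delta\}$ satisfies $\mathrm{pr}^{-1}(V)\subset\Gamma'$. Take the circles $\gamma_p$ inside $V$. Each $\gamma_p$ is homologous in $\Gamma'$ to a semialgebraic cycle $\gamma_p'$ in $\Gamma_c$. On $\gamma'_p$ we have $\lambda=c$, and the periods of $\eta$ and of all $d\theta_{p'}$ are the same as on $\gamma_p$. Hence
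\[
\oint_{\mathrm{pr}_*\gamma'_p}\beta=z_p+2\pi\eps_p\log c_p .
\]
For $c=1_I$ the fibre is a point, by Lemma \ref{cells}. This shows that $z_p=0$.

It remains to show that the cycles $\mathrm{pr}_*\gamma_p'$ generate $H_1(F_c;\Z)$. The set $V\cap U_I$ is the product of a convex set and $\T^I$, so the $\gamma_p$ generate its first homology. By Lemma \ref{codim} and general position, they also generate $H_1(V;\Z)$. The retraction maps $H_1(V;\Z)$ onto $H_1(F_c;\Z)$, and it sends $\gamma_p$ to the class of $\mathrm{pr}_*\gamma'_p$.
\end{proof}

\section{The symplectic groupoid: proof of Theorem \ref{C}}

We use the explicit integration of $(M,\pi)$ from \cite{BCST}, recalled in \cite[\S2.2]{BCQT}. It gives $\cG\cong K\times_{K_\phi}K_\phi^\perp$. Here $K_\phi^\perp$ is the unipotent radical of $Q$, which is a vector group. Thus $l:\cG\to M$ is a vector bundle whose zero section is the set of units. The map $r$ is given by the Iwasawa decomposition, so it is semialgebraic. Since $\cG$ retracts onto the simply connected Lagrangian submanifold $M$, it is simply connected and $\Omega=d\Theta$ is exact.

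As in any source-connected symplectic groupoid, the orbits are the symplectic leaves. On $\cG_I=l^{-1}(M_I)$ the form $\Omega$ restricts to $\pm(l^*\omega_I-r^*\omega_I)$, and $(l,r):\cG_I\to M_I\times M_I$ is a locally trivial fibration. Its base and total space are contractible, so its fibres are connected. By Lemma \ref{cells}, $\lambda\circ l$ and $\lambda\circ r$ have the same support. So the $h_p$ are well defined cocycles.

\subsection*{Continuity of the cocycles}

Bronshtein's theorem \cite{PR} states that the ordered roots of a monic real-rooted polynomial with smooth coefficients are locally Lipschitz functions of the parameters. Apply it to the polynomial $A_i(z^2,x)$ in $z$, which is real-rooted by Theorem \ref{A}. It shows that $\sqrt{\lambda_p}$ is Lipschitz on $M$. On $U$ the $\pi$-Hamiltonian vector field of $\lambda_p^{-1/2}$ is
\[
NX_{\lambda_p^{-1/2}}=\lambda_pX_{\lambda_p^{-1/2}}=-X_{\sqrt{\lambda_p}} .
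\]
So, for a fixed Riemannian metric on $M$, its length is bounded by a constant $b$.

By translation, the tangent space at $\gamma$ of an $l$-fibre is identified with $T^*_{r(\gamma)}M$, and $dr$ becomes $\pm\pi^\sharp$. This gives a smooth family of metrics on the $l$-fibres. Consider an $l$-fibre over the open cell $M_P$. There $r$ is a local diffeomorphism onto $M_P$. The function $\lambda_p^{-1/2}\circ r$ is locally Lipschitz on this fibre, and its gradient has length at most $b$ almost everywhere. So it is $b$-Lipschitz.

Let $\operatorname{len}(\gamma)$ be the length of the straight segment from $0$ to $\gamma$ in the vector bundle $\cG$. This is a continuous function on $\cG$. We have shown that
\[
\Big|\sqrt{\lambda_p(r\gamma)}-\sqrt{\lambda_p(l\gamma)}\Big|\le b\operatorname{len}(\gamma)\sqrt{\lambda_p(r\gamma)\,\lambda_p(l\gamma)}
\]
on the dense subset $\cG_P$. By continuity it holds on all of $\cG$. Therefore
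\[
\big|e^{h_p(\gamma)/2}-1\big|\le b\operatorname{len}(\gamma)\sqrt{\lambda_p(r\gamma)}\qquad\text{for all }\gamma\in\cG .
\]
So $h_p$ is continuous at the points where $\lambda_p\circ r=0$. Elsewhere its continuity is clear.

\subsection*{The fibres and their holonomy}

Clearly $\Phi$ is a groupoid morphism into $\cL$. Let $(c,h)\in\cL$, and put $c'=e^hc$ and $I=\supp c=\supp c'$. Then
\[
\Phi^{-1}(c,h)=(l,r)^{-1}(F_c\times F_{c'})\subset\cG_I .
\]
This is a bundle with connected fibres over the nonempty set $F_c\times F_{c'}$. By Lemma \ref{iso} it is connected and isotropic. The map $\cG_P\to M_P\times M_P$ is a diffeomorphism, so for $c,c'\in\cO^\circ$ the fibre is a Lagrangian torus.

On the contractible manifold $\cG_I$ the form $\Theta$ differs from $\pm(l^*\beta-r^*\beta)$ by an exact form. The first homology of $\Phi^{-1}(c,h)$ maps onto that of $F_c\times F_{c'}$. By Proposition \ref{periods}, the periods of $\Theta$ on $\Phi^{-1}(c,h)$ are therefore generated by the numbers $2\pi\eps_p\log c_p$ and $2\pi\eps_p\log c'_p$ with $p\in I$. They lie in $2\pi\hbar\Z$ if and only if $(c,h)\in\cR$.

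\subsection*{The topology of $\cR$}

The set $\cR$ is closed in $\cO\times\R^P$. Its unit space $X\subset\cO$ is compact. If $c\in X$ has support $I$, then every $\tilde c\in X$ close to $c$ agrees with $c$ on $I$ and is small outside $I$. So if $(c,h)\in\cR$, then also $(\tilde c,h)\in\cR$. Since $h$ ranges over a lattice, $\cR$ is \'etale in the subspace topology.

To see that this is the quotient topology, it suffices to show that every convergent sequence in $\cR$ has a subsequence that lifts to a convergent sequence in $\cG$. We may assume the sequence is $(c^m,h)\to(c,h)$, where $c^m=c$ on $I=\supp c$. Choose $x_m\in F_{c^m}$. After passing to a subsequence, $x_m\to x\in F_c$. Choose $x'\in F_{e^hc}$ and a smooth path from $x$ to $x'$ in $M_I$.

Consider the neighbourhood of $M_I$ on which $\lambda_p>0$ and $\lambda_p>\lambda_{p'}$ for all $p\in I$ and $p'\notin I$. There the spectral subspaces of $N$ give a smooth splitting $TM=E\oplus E'$, where $E$ belongs to the eigenvalues indexed by $I$. This splitting has the following properties:
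\begin{itemize}
\item $E$ and $E'$ are involutive;
\item the $\lambda_p$ with $p\in I$ are constant along $E'$, and the others are constant along $E$.
\end{itemize}
On $U$ both are clear from Theorem \ref{B}, and they extend by density. For the second one, apply the density argument to the smooth coefficients of the two corresponding factors of each $A_i$.

Our path lies in a leaf of $E$, since $E=TM_I$ along $M_I$. By holonomy of this foliation, for large $m$ there are paths tangent to $E$ from $x_m$ to points $x'_m$ on the local $E'$-leaf through $x'$, and these paths converge in $C^1$ to the given path. Then $\lambda_p(x_m')=\lambda_p(x')$ for $p\in I$, and $\lambda_p(x'_m)=\lambda_p(x_m)$ for $p\notin I$. In other words $\lambda(x'_m)=e^hc^m$.

Since $N$ is invertible on $E$, the map $\pi^\sharp$ has a smooth right inverse on $E$. So our paths lift to a convergent sequence of cotangent paths. These integrate to a convergent sequence of arrows $\gamma_m$ from $x_m$ to $x'_m$, and $\Phi(\gamma_m)=(c^m,h)$. This completes the proof of Theorem \ref{C}. \qed

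\section{The $C^*$-algebra: proof of Theorem \ref{D}}

We use the following rigidity statement. The ordered groups in its proof are those of amplified graph algebras, which have already been used to describe quantum flag manifolds; see \cite{DZ} and the references there. We give a direct proof.

\begin{lemma}\label{rigid}
Let $Y$ be a finite poset with least element $0$. Let $\cA$ be a separable unital $C^*$-algebra whose irreducible representations, up to equivalence, are $\rho_y$ for $y\in Y$. Assume that $\rho_0$ is one-dimensional, and that $\ker\rho_y\subset\ker\rho_{y'}$ if and only if $y'\le y$. Then $\cA$ is determined by $Y$ up to isomorphism.
\end{lemma}

\begin{proof}
Inequivalent irreducible representations have different kernels, so $\cA$ is of type I by Glimm's theorem. Its ideals are $\cA_Z=\bigcap_{y\notin Z}\ker\rho_y$, where $Z\subset Y$ is upward closed. If $y$ is minimal in $Z$, then $\rho_y$ identifies $\cA_Z/\cA_{Z\setminus\{y\}}$ with the compact operators on the space of $\rho_y$.

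Extensions and hereditary subalgebras of AF algebras are AF, and projections lift from quotients of AF algebras \cite{Da}. So $\cA$ is AF. For each $y$ choose a projection $E_y\in\cA_{\ge y}$ such that $\rho_y(E_y)$ has rank one, and take $E_0=1$. By the exact sequences in $K$-theory, the classes $[E_y]$ with $y\in Z$ form a basis of $K_0(\cA_Z)\subset K_0(\cA)$. If $y$ is minimal in $Z$ and $E$ is a projection over $\cA_Z$, the coefficient of $[E_y]$ in $[E]$ is the rank of $\rho_y(E)$.

We claim that $\sum_y n_y[E_y]\ge0$ if and only if $n_y>0$ for every minimal element $y$ of the support $\{y:n_y\ne0\}$.

Suppose the sum is the class of a projection $E$. Let $Z$ be the upward closure of the support. The class $[E]$ vanishes in $K_0(\cA/\cA_Z)$, so $E$ is a projection over $\cA_Z$. The coefficients at the minimal elements are then nonzero ranks, hence positive.

For the converse it suffices to show that $[E_y]+\xi\ge0$ for all $y$ and all $\xi\in K_0(\cA_{>y})$, since every element satisfying the condition is a sum of such elements. We use descending induction on $y$. The case of maximal $y$ is trivial. Otherwise let $y_1,\dots,y_m$ be the elements covering $y$. Each $\rho_{y_j}(E_y)$ has infinite rank. Indeed, if it were compact we would have $E_y\in\cA_{>y}+\ker\rho_{y_j}\subset\ker\rho_y$. So for any $k$ we can lift to a projection $E\in E_y\cA_{>y}E_y$ that has rank $k$ in every $\rho_{y_j}$. For large $k$ the class $[E]+\xi$ has a positive coefficient at every $y_j$, so it is positive by induction. Then $[E_y]+\xi=[E_y-E]+([E]+\xi)\ge0$. This proves the claim.

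Thus the ordered group $K_0(\cA)$ with its order unit $[1]=[E_0]$ depends only on $Y$. By Elliott's theorem \cite{El}, these data determine a unital AF algebra up to isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $Y$ be the poset of order ideals of $P$. By (P1) it is the Bruhat poset of Schubert cells. We check that both algebras satisfy the hypotheses of Lemma \ref{rigid} for this $Y$.

For $C(K_q/K_{\phi,q})$ this is known. Its irreducible representations are indexed by the Schubert cells, and the one for the point cell is one-dimensional \cite{SD}, \cite[\S2]{NT}. Inclusions between their kernels are given by the closure relations between the cells \cite[\S4]{NT}.

The groupoid $\cR$ has trivial isotropy groups. Its orbits are the countable discrete sets $X_I=\{c\in X:\supp c=I\}$, and $X_\emptyset$ is a point. We have
\[
\overline{X_I}=\bigcup_{I'\subset I}X_{I'} .
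\]
Indeed, a point of $X_{I'}$ is the limit of the points obtained from it by setting $c_p=e^{-\hbar m}$ for $p\in I\setminus I'$, as the integer $m$ tends to infinity. Filtering $X$ by open invariant subsets gives a composition series of $C^*(\cR)$ \cite{Re}. Its subquotients are the algebras of the pair groupoids $X_I\times X_I$, that is, the compact operators on $\ell^2(X_I)$. So the irreducible representations of $C^*(\cR)$ are the regular representations $\rho_I$ on $\ell^2(X_I)$, and $\rho_\emptyset$ is one-dimensional.

We have $\rho_I(a)=0$ if and only if the continuous function $(a^*a)|_X$ vanishes on $X_I$. Hence $I'\subset I$ implies $\ker\rho_I\subset\ker\rho_{I'}$. Conversely, if $p\in I'\setminus I$, the function $c\mapsto c_p$ on $X$ lies in $\ker\rho_I$ but not in $\ker\rho_{I'}$. Lemma \ref{rigid} now applies.
\end{proof}

The scheme of \cite{BCQT} allows the convolution product to be twisted by a prequantization $2$-cocycle. The proof above applies to any continuous twist of $\cR$, because twists of discrete pair groupoids are trivial. So the resulting $C^*$-algebra is the same.

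\begin{thebibliography}{BQTV}\small

\bibitem[BCR]{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem[Bo]{Bo} F. Bonechi, \emph{Multiplicative integrable models from Poisson--Nijenhuis structures}, arXiv:1507.01500.

\bibitem[BCQT]{BCQT} F. Bonechi, N. Ciccoli, J. Qiu, M. Tarlini, \emph{Quantization of Poisson manifolds from the integrability of the modular function}, Comm. Math. Phys. 331 (2014); arXiv:1306.4175.

\bibitem[BCST]{BCST} F. Bonechi, N. Ciccoli, N. Staffolani, M. Tarlini, \emph{On the integration of Poisson homogeneous spaces}, J. Geom. Phys. 58 (2008).

\bibitem[BQT]{BQT} F. Bonechi, J. Qiu, M. Tarlini, \emph{Complete integrability from Poisson--Nijenhuis structures on compact hermitian symmetric spaces}, J. Symplectic Geom. 16 (2018); arXiv:1503.07339.

\bibitem[BQTV]{BQTV} F. Bonechi, J. Qiu, M. Tarlini, E. Viviani, \emph{Nijenhuis tensor and invariant polynomials}, arXiv:2111.09769.

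\bibitem[DZ]{DZ} F. D'Andrea, S. E. Zegers, \emph{On amplified graph $C^*$-algebras as cores of Cuntz--Krieger algebras}, arXiv:2510.16430.

\bibitem[Da]{Da} K. R. Davidson, \emph{$C^*$-Algebras by Example}, Amer. Math. Soc., 1996, Chapters III and IV.

\bibitem[El]{El} G. A. Elliott, \emph{On the classification of inductive limits of sequences of semisimple finite-dimensional algebras}, J. Algebra 38 (1976).

\bibitem[FKMM]{FKMM} M. Finkelberg, A. Kuznetsov, N. Markarian, I. Mirkovi\'c, \emph{A note on a symplectic structure on the space of $G$-monopoles}, Comm. Math. Phys. 201 (1999).

\bibitem[FZ]{FZ} S. Fomin, A. Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. 12 (1999).

\bibitem[GKLO]{GKLO} A. Gerasimov, S. Kharchev, D. Lebedev, S. Oblezin, \emph{On a class of representations of the Yangian and moduli space of monopoles}, Comm. Math. Phys. 260 (2005).

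\bibitem[GS]{GS} V. Guillemin, S. Sternberg, \emph{The Gelfand--Cetlin system and quantization of the complex flag manifolds}, J. Funct. Anal. 52 (1983).

\bibitem[HK]{HK} M. Harada, K. Kaveh, \emph{Integrable systems, toric degenerations and Okounkov bodies}, Invent. Math. 202 (2015); arXiv:1205.5249.

\bibitem[KRR]{KRR} S. Khoroshkin, A. Radul, V. Rubtsov, \emph{A family of Poisson structures on Hermitian symmetric spaces}, Comm. Math. Phys. 152 (1993).

\bibitem[LW]{LW} J.-H. Lu, A. Weinstein, \emph{Poisson Lie groups, dressing transformations, and Bruhat decompositions}, J. Differential Geom. 31 (1990).

\bibitem[NT]{NT} S. Neshveyev, L. Tuset, \emph{Quantized algebras of functions on homogeneous spaces with Poisson stabilizers}, Comm. Math. Phys. 312 (2012); arXiv:1103.4346.

\bibitem[OS]{OS} T. Ohmoto, M. Shiota, \emph{$C^1$-triangulations of semialgebraic sets}, J. Topol. 10 (2017).

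\bibitem[PR]{PR} A. Parusi\'nski, A. Rainer, \emph{A new proof of Bronshtein's theorem}, arXiv:1309.2150.

\bibitem[Pr]{Pr} R. A. Proctor, \emph{Bruhat lattices, plane partition generating functions, and minuscule representations}, European J. Combin. 5 (1984).

\bibitem[Re]{Re} J. Renault, \emph{A Groupoid Approach to $C^*$-Algebras}, Lecture Notes in Math. 793, Springer, 1980.

\bibitem[Sh]{Sh} A. J.-L. Sheu, \emph{Groupoid approach to quantum projective spaces}, Contemp. Math. 228 (1998).

\bibitem[SY]{SY} A. Sims, R. Yuncken, \emph{The crystal groupoid of a compact semisimple Lie group and its flag varieties}, arXiv:2610.01208.

\bibitem[Sk]{Sk} E. K. Sklyanin, \emph{Separation of variables: new trends}, Progr. Theoret. Phys. Suppl. 118 (1995).

\bibitem[Ste]{Ste} J. R. Stembridge, \emph{On the fully commutative elements of Coxeter groups}, J. Algebraic Combin. 5 (1996).

\bibitem[SD]{SD} J. V. Stokman, M. S. Dijkhuizen, \emph{Quantized flag manifolds and irreducible $*$-representations}, Comm. Math. Phys. 203 (1999).

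\end{thebibliography}
\end{document}
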